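\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{as}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\newcommand{\G}{\mathscr G}
\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cO}{\mathscr O}
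\newcommand{\A}{\mathbb A}
\newcommand{\Ad}{\mathbf A}
\newcommand{\g}{\mathfrak g}

\title{Finiteness of class numbers over curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $U$ be a smooth affine curve over a local field of characteristic zero. We prove that a semisimple, or more generally parahoric, group scheme over $U$ has only finitely many indefinite torsors. In particular, the analogue of Borel's theorem on the finiteness of class numbers holds for all indefinite semisimple groups over function fields of $p$-adic and real curves, including the anisotropic ones. The proof combines patching along unipotent elements at infinity with a compactness theorem for families of torsors. As an application, we determine the reductive groups over these fields that satisfy Condition~(T) of Chernousov, Rapinchuk and Rapinchuk.
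\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Let $K$ be a field, $C$ a smooth, projective, geometrically integral curve over $K$, and $F=K(C)$. For a closed point $v$ of $C$, write $F_v$ for the completion of $F$, $O_v$ for its valuation ring and $K_v$ for its residue field. Let $S$ be a finite nonempty set of closed points and put $U=C\setminus S$. Let $\Ad_U$ be the ring of adeles formed with the closed points of $U$. The \textit{class set} of an affine group scheme $\G$ of finite type over $U$, with generic fiber $G$, is
\[
\Cl(U,\G)=\prod_{v\in U}\G(O_v)\,\backslash\, G(\Ad_U)\,/\,G(F).
\]
Its cardinality is the \textit{class number}. It counts, for example, the classes in a genus of quadratic or hermitian lattices over $K[U]$.

Class numbers over number fields are finite by a theorem of Borel \cite{Bor}, and they are finite in the situation above when $K$ is finite (see \cite{Con}). For infinite $K$, the finiteness problem has mainly been approached through strong approximation. For simply connected groups, this is available in the quasi-split case by Harder \cite{Har}, and in the absolutely almost simple, isotropic, retract rational case by Gille \cite[5.11]{Gil}. Hu, Liu and Tian \cite[3.7, 3.9]{HLT} used it to prove that certain \textit{isotropic} quadratic lattices over $p$-adic curves have finite class number. Anisotropic groups are much less understood. The survey \cite{RR} lists their strong approximation as an open problem, and outside global fields it records only the case of quaternion algebras over $\mathbb R(t)$.

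We solve the finiteness problem for indefinite groups over local fields, without strong approximation.

\begin{as}\label{as}
Let $K$ be a local field of characteristic $0$, that is, $\mathbb R$, $\mathbb C$ or a finite extension of $\mathbb Q_p$. Let $C,F,S,U$ be as above. Let $G$ be a connected semisimple group over $F$ and let $\G$ be a parahoric model of $G$ over $U$ (see \S\ref{parahoric}). For instance, $\G$ may be any semisimple group scheme over $U$.
\end{as}

We call $G$ \textit{indefinite} if each of its almost $F$-simple factors is isotropic over $F_w$ for some $w\in S$. A $\G$-torsor $P$ is \textit{indefinite} if the inner form $\Aut(P_F)$ of $G$ is indefinite.

\begin{thm}[Main]\label{main}
Under Assumption \ref{as}, the following hold.

(1) There are only finitely many isomorphism classes of indefinite $\G$-torsors over $U$. In particular, $\Cl(U,\G)$ is finite if $G$ is indefinite.

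(2) If $G$ is absolutely almost simple and not indefinite, and $C$ has genus at least $2$, then $\Cl(U,\G)$ is uncountable.
\end{thm}

\begin{rem*}
There is no restriction on $p$, on the type of $G$, or on the reduction of $C$, and $G$ may be anisotropic over $F$. Part (2) shows that, in contrast with global fields, the condition at infinity cannot be dropped. We do not treat local fields of positive characteristic.
\end{rem*}

For classical groups we obtain analogues of the theorems of Hermite and of Jordan and Zassenhaus.

\begin{cor}\label{lattices}
Let $K$ and $U$ be as in Assumption \ref{as} and let $R=K[U]$.

(1) For each $n\ge 3$, there are only finitely many isometry classes of unimodular quadratic $R$-lattices of rank $n$ that are isotropic over $F_w$ for some $w\in S$.

(2) The same holds for unimodular hermitian lattices of given rank $n\ge2$ and given determinant over an \'etale quadratic extension of $R$.

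(3) Let $A$ be a central simple $F$-algebra such that $A\otimes_FF_w$ is not a division algebra for some $w\in S$. Then $A$ has only finitely many conjugacy classes of maximal $R$-orders.
\end{cor}

Chernousov, Rapinchuk and Rapinchuk \cite{CRR} introduced a substitute for the finiteness of class numbers over non-global fields. In our setting, a linear algebraic $F$-group $G$ satisfies their \textit{Condition} (T) if a model of $G$ has class number one over some nonempty affine open subset of $C$. This does not depend on the model, and class number one persists when the open subset shrinks. They ask which groups satisfy (T), with finitely generated fields chiefly in view; see also \cite{RR}. For curves over local fields we give a complete answer for reductive groups.

\begin{thm}\label{T}
Let $K$ be a local field of characteristic $0$ and let $G$ be a connected reductive group over $F=K(C)$, with radical $Z$. Let $F_0/F$ be a finite Galois extension that splits $Z$, with group $\Delta$, and let $C_0$ be the normalization of $C$ in $F_0$. Then $G$ satisfies Condition {\rm(T)} if and only if
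\[
\bigl(X_*(Z)\otimes H^1(C_0,\cO_{C_0})\bigr)^{\Delta}=0 .
\]
In particular, every semisimple group over $F$ satisfies Condition {\rm(T)}.
\end{thm}

The proof of Theorem \ref{main} has the shape of Koll\'ar's proof of the finiteness of $R$-equivalence over local fields \cite{Kol}: the classes are open, and they lie in something compact. Openness is proved in Section \ref{patch}. The idea of deforming a torsor by regluing it with unipotent elements at an isotropic place is taken from work on uniformization, in particular from Gille, Parimala and Suresh \cite{GPS}. We also use it to move every class into a single family of finite type. Compactness is proved in Section \ref{valuation}. It follows from an extension theorem for torsors over valuation rings with divisible value group. Unlike the usual semistable reduction theorems, this one needs no field extension, and so it applies to $K$-rational points.

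\section{Preliminaries}\label{prelim}

From now on $K$ is a local field of characteristic $0$. Until Section \ref{app}, $G$ is semisimple. The $K$-points of a $K$-scheme of finite type carry the topology induced by $K$. We use the implicit function theorem in the following form: if $f:X\to T$ is smooth at $x\in X(K)$, then $f(X(K))$ is a neighborhood of $f(x)$ in $T(K)$.

\subsection{Parahoric models}\label{parahoric}
We refer to \cite{BT, KP} for Bruhat--Tits theory. The residue fields $K_v$ have characteristic $0$, so all finite extensions of $F_v$ are tame. Let $O_v^{sh}$ be the strict henselization of $O_v$ and $F_v^{sh}$ its field of fractions. A morphism between the generic fibers of smooth affine $O_v$-schemes extends if it preserves $O_v^{sh}$-points \cite[1.7]{BT}.

For each point $x$ of the building of $G$ over $F_v$, there is a smooth affine $O_v$-model of $G$ whose group of $O_v^{sh}$-points is the stabilizer of $x$ in $G(F_v^{sh})$. Its fiberwise identity component is the \textit{parahoric group scheme} of $x$. A \textit{parahoric model} of $G$ over an open subset of $C$ is a smooth affine group scheme with generic fiber $G$ which is parahoric over every $O_v$. It is semisimple outside a finite set.

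A parahoric model over $U$ extends to one over $C$, by choosing a parahoric group scheme at each $w\in S$. If $P$ is a torsor under a parahoric model, then $\Aut(P)$ is again a parahoric model, since this can be checked over $O_v^{sh}$.

The following description is well known; compare Balaji and Seshadri \cite{BS}.

\begin{lem}\label{cover}
Let $\G$ be a parahoric model of $G$ over $C$. There exist a finite Galois cover $\pi:C'\to C$ of smooth projective $K$-curves, with group $\Gamma$, and a $\Gamma$-equivariant semisimple group scheme $\G'$ over $C'$ with the following property. The group scheme
\[
\widetilde\G=(R_{C'/C}\G')^{\Gamma}
\]
is a smooth affine model of $G$, and its fiberwise identity component is $\G$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the finite set of points where $\G$ is not semisimple. For $v\in\Sigma$, the group scheme $\G_{O_v}$ corresponds to a Galois-stable facet of the building over $F_v^{sh}$. Let $x_v$ be its barycenter. Over a splitting field of $G$, the point $x_v$ has rational coordinates in an apartment with a hyperspecial origin. A further extension of ramification index $e$ makes the walls $e$ times as dense. Hence $x_v$ is hyperspecial over every sufficiently large finite extension of $F_v$.

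By weak approximation and Krasner's lemma, there is a finite Galois extension $F'/F$ whose completions above $\Sigma$ are large enough for this. Let $C'$ be the normalization of $C$ in $F'$. Define $\G'$ to be the pullback of $\G$ away from $\pi^{-1}(\Sigma)$, and the semisimple group scheme of $x_v$ at the points above $v\in\Sigma$. The action of $\Gamma$ on $G_{F'}$ extends to $\G'$, since $x_v$ is defined over $F_v$.

Weil restriction along a finite flat morphism preserves smoothness and affineness. So does passing to the fixed points of a finite group in characteristic $0$ \cite[3.4]{Edi}. Thus $\widetilde\G$ is a smooth affine model of $G$. Its group of $O_v^{sh}$-points is $\G(O_v^{sh})$ for $v\notin\Sigma$, and the stabilizer of $x_v$ for $v\in\Sigma$. The lemma follows.
\end{proof}

\begin{lem}\label{place}
There is a closed point $v$ of $C$ such that $G$ is quasi-split over $F_v$.
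\end{lem}

\begin{proof}
By the theorems of Tsen and Steinberg, $G$ is quasi-split over $\overline K(C)$. So there is a finite extension $K'/K$ such that $G$ is quasi-split over $K'(C)$ and $C(K')\neq\emptyset$. For each of the finitely many fields $K\subset K_1\subsetneq K'$, the set $C(K_1)$ is closed and nowhere dense in the $K'$-analytic manifold $C(K')$. Hence some closed point $v$ has residue field $K'$, and then $F_v$ contains $K'(C)$.
\end{proof}

\subsection{Patching and the stack of torsors}\label{stack}
Let $\G$ be a parahoric model over $C$ and let $A$ be a $K$-algebra of finite type. By formal patching \cite{BL, MB}, giving a $\G$-torsor over $C_A$ is equivalent to giving a torsor over $U_A$, a torsor over $O_w\otimes_KA$ for each $w\in S$, and isomorphisms between their restrictions to $F_w\otimes_KA$. Patching also identifies $\Cl(U,\G)$ with the set of isomorphism classes of torsors over $U$ that are trivial over $F$ and over every $O_v$, $v\in U$ \cite{Nis}. The same holds with $C$ in place of $U$.

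Let $\Bun_\G$ be the stack of $\G$-torsors over $C$. Its diagonal is affine and of finite type. Its tangent space at $P$ is $H^1(C,\ad P)$, where $\ad P=\Lie\Aut(P)$, and its dimension at $P$ is $-\chi(C,\ad P)$.

\begin{thm}[{Heinloth \cite[Prop.~1, Th.~2]{Hei}}]\label{heinloth}
The stack $\Bun_\G$ is algebraic, smooth and locally of finite type over $K$. Its connected components over $\overline K$ correspond to the Galois coinvariants of the fundamental group of $G$ over $\overline K(C)$. In particular, there are finitely many of them.
\end{thm}

\section{Patching at infinity}\label{patch}

In this section $G$ is indefinite and $\G$ is a parahoric model of $G$ over the whole of $C$. Put $\g=\Lie G$. We call a $\G$-torsor $P$ over $C$ \textit{admissible} if it is trivial over $O_w$ for all $w\in S$. By Hensel's lemma, this means that its fiber at each $w\in S$ has a $K_w$-point.

\subsection{Deformations that are constant over $U$}
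Let $P$ be admissible, and fix trivializations of $P$ over $O_w$ for $w\in S$. Let $\g^P$ be the generic fiber of $\ad P$. The trivializations identify $\g^P\otimes_FF_w$ with $\g\otimes_FF_w$. Taking principal parts gives $K$-linear maps
\[
\partial_w:\g\otimes_FF_w\longrightarrow H^1(C,\ad P),\qquad w\in S.
\]

\begin{lem}\label{span}
The classes $\partial_w(X)$, with $w\in S$ and $X\in\g\otimes_FF_w$ nilpotent, span $H^1(C,\ad P)$ over $K$.
\end{lem}

\begin{proof}
Let $\lambda$ be a linear form that vanishes on these classes. Let $B$ be the Killing form of $\g^P$ and let $\omega\ne0$ be a rational differential on $C$. By Serre duality there is $\xi\in\g^P$, which vanishes only if $\lambda=0$, such that
\[
\lambda(\partial_wX)=\Tr_{K_w/K}\res_w\bigl(B(\xi,X)\,\omega\bigr).
\]
Every $F_w$-multiple of a nilpotent element is nilpotent. Hence $B(\xi,X)=0$ for all nilpotent $X\in\g\otimes_FF_w$.

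Let $\mathfrak n_w$ be the span of the nilpotent elements of $\g\otimes_FF_w$. It is stable under $G(F_w)$, which is Zariski dense in $G$. So $\mathfrak n_w$ is an ideal, and $\mathfrak n_w\cap\mathfrak n_w^\perp=0$. We have shown that $\xi$ lies in the ideal
\[
\mathfrak a=\{\eta\in\g^P~|~\eta\in\mathfrak n_w^\perp\text{ for all }w\in S\}
\]
of $\g^P$. Suppose $\mathfrak a\ne0$. Then $\mathfrak a$ contains the Lie algebra of an almost $F$-simple factor $H$ of $\Aut(P_F)$. This factor is the twist by $P$ of a factor of $G$, and the two are isomorphic over $F_w$ for all $w\in S$. So $H$ is isotropic over $F_w$ for some $w\in S$. Then $\Lie H\otimes_FF_w$ contains a nonzero nilpotent element, which lies in $\mathfrak n_w\cap\mathfrak n_w^\perp$. This is a contradiction. Therefore $\xi=0$ and $\lambda=0$.
\end{proof}

\begin{prop}\label{deform}
Let $P$ be admissible. There exist $m\ge0$ and a $\G$-torsor $\cP$ over $C\times\A^m$ such that

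(1) $\cP_0\simeq P$;

(2) for all $c\in K^m$, the torsor $\cP_c$ is admissible and $\cP_c|_U\simeq P|_U$;

(3) the morphism $\A^m\to\Bun_\G$ defined by $\cP$ is smooth at $0$.
\end{prop}

\begin{proof}
By Lemma \ref{span}, there are $w_1,\dots,w_m\in S$ and nilpotent elements $X_j\in\g\otimes_FF_{w_j}$ whose classes span $H^1(C,\ad P)$. For $w\in S$ put
\[
g_w=\prod_{j:\,w_j=w}\exp(c_jX_j)\in G(F_w[c_1,\dots,c_m]).
\]
The exponentials are polynomial because the $X_j$ are nilpotent. Patch $P|_U\times\A^m$ with the trivial torsors over $O_w[c_1,\dots,c_m]$, using the fixed trivializations multiplied by $g_w$. The resulting torsor $\cP$ satisfies (1) and (2).

Modulo $(c_1,\dots,c_m)^2$, the element $g_w$ is $1+\sum_{w_j=w} c_jX_j$. So the tangent map at $0$ sends $\partial/\partial c_j$ to $\partial_{w_j}(X_j)$, up to sign, and it is surjective. Since $\A^m$ and $\Bun_\G$ are smooth over $K$, this proves (3).
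\end{proof}

\subsection{Openness and boundedness}

\begin{cor}\label{open}
Let $T$ be a $K$-scheme of finite type, $\cQ$ a $\G$-torsor over $C\times T$, and $t\in T(K)$. For all $t'\in T(K)$ sufficiently close to $t$, the following hold.

(1) $\cQ_{t'}$ is admissible if and only if $\cQ_t$ is admissible.

(2) If $\cQ_t$ is admissible, then $\cQ_{t'}|_U\simeq\cQ_t|_U$.
\end{cor}

\begin{proof}
(1) Let $w\in S$. The scheme of isomorphisms between $\cQ|_{w\times T}$ and the constant torsor $\cQ_t|_w\times T$ is smooth over $T_{K_w}$, and it has a $K_w$-point above $t$. By the implicit function theorem over $K_w$, we have $\cQ_{t'}|_w\simeq\cQ_t|_w$ for $t'$ close to $t$.

(2) Apply Proposition \ref{deform} to $P=\cQ_t$. The fiber product $T\times_{\Bun_\G}\A^m$ is a scheme of finite type. It has a $K$-point above $(t,0)$, at which it is smooth over $T$. So every $t'$ close to $t$ lifts to a $K$-point of it. This means that $\cQ_{t'}\simeq\cP_c$ for some $c\in K^m$, and hence $\cQ_{t'}|_U\simeq\cQ_t|_U$.
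\end{proof}

\begin{cor}\label{bounded}
There exist an affine $K$-scheme $Y$ of finite type and a $\G$-torsor $\mathscr E$ over $C\times Y$ with the following property. For every admissible $P$, there is $y\in Y(K)$ such that $\mathscr E_y$ is admissible and $\mathscr E_y|_U\simeq P|_U$.
\end{cor}

\begin{proof}
By Theorem \ref{heinloth}, there is an open substack $\mathfrak B\subset\Bun_\G$ of finite type that meets every geometric connected component. These components are smooth, hence irreducible, so $\mathfrak B$ is dense.

Let $P$ be admissible and let $\A^m\to\Bun_\G$ be given by Proposition \ref{deform}. This morphism is open on a neighborhood of $0$. So the preimage of $\mathfrak B$ is a nonempty open subset of $\A^m$, and it contains a point $c\in K^m$. The torsor $\cP_c$ is admissible, lies in $\mathfrak B(K)$, and is isomorphic to $P$ over $U$.

It remains to find $Y\to\mathfrak B$ to which all $K$-points lift. Since $\mathfrak B$ is of finite type and has affine stabilizers, it has a finite stratification by quotient stacks $[Y_i/\GL_{n_i}]$, with $Y_i$ schemes of finite type \cite[3.5.2, 3.5.9]{Kre}. By Hilbert's Theorem 90, every $K$-point of $\mathfrak B$ lifts to some $Y_i$. Let $Y$ be the disjoint union of the members of finite affine open covers of the $Y_i$.
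\end{proof}

\section{Curves over valuation rings}\label{valuation}

In this section $\G$ is a parahoric model over $C$ of an arbitrary semisimple group $G$. We use the following notation.
\begin{itemize}
\item $O$ is a valuation ring containing $K$, of any rank, with \textit{divisible} value group;
\item $L$ is its field of fractions and $\mathfrak m$ its maximal ideal;
\item $C_O=C\times_K\Spec O$, and $\eta$ is the generic point of its closed fiber;
\item $C'$, $\Gamma$, $\G'$ and $\widetilde\G$ are as in Lemma \ref{cover}.
\end{itemize}

\subsection{Extension of torsors}
We will extend torsors from $C_L$ to $C_O$, first across $\eta$ and then across the remaining points.

\begin{lem}\label{generic}
Let $V$ be a valuation ring containing $F$, with divisible value group and field of fractions $E$. Then every $G$-torsor over $E$ extends to $V$.
\end{lem}

\begin{proof}
By a theorem of Chernousov, Gille and Reichstein \cite{CGR}, there is a finite $F$-subgroup $N\subset G$ such that $H^1(E,N)\to H^1(E,G)$ is surjective for every field extension $E/F$. So it suffices to extend $N$-torsors.

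Let $E'/E$ be a finite Galois extension that splits a given $N$-torsor, and let $V'$ be the integral closure of $V$ in $E'$. The residue characteristic is $0$ and the value group is divisible, so the inertia group of every maximal ideal of $V'$ is trivial. Hence $V'/V$ is a finite \'etale Galois extension \cite[1.3]{CHR}. Since $N$ is finite, $N(E')=N(V')$. Thus a cocycle for the torsor defines an $N$-torsor over $V$.
\end{proof}

\begin{lem}\label{spread}
Let $P$ be a $\G$-torsor over $C_L$. There exist a nonzero $a\in O$ and a relative effective Cartier divisor $D\subset C_O$ such that $P$ extends to the complement of $D\cap\{a=0\}$ in $C_O$.
\end{lem}

\begin{proof}
Let $R=K[U]$. The local ring $V$ of $C_O$ at $\eta$ is the union of the rings $(R\otimes_KO)[1/f]$, where $f$ is nonzero modulo $\mathfrak m$. Write a nonzero element of $R\otimes_KO$ as $\sum r_j\otimes b_j$, with the $r_j$ linearly independent over $K$. Dividing it by a $b_j$ of least valuation gives a unit of $V$. Hence $V$ is a valuation ring with the same value group as $O$, and $L(C)=\bigcup_{a\ne0}V[1/a]$. Moreover $F\subset V$.

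By Lemma \ref{generic}, the generic fiber of $P$ extends to a torsor over $V$. This spreads out to a $\G$-torsor $P_1$ over $(R\otimes_KO)[1/f]$, for some $f$ as above. Also, $P$ spreads out to a torsor $P_2$ over $C_{O[1/a]}$, for some $a\ne0$. The torsors $P_1$ and $P_2$ are isomorphic over $L(C)$. After replacing $a$ and $f$ by suitable multiples, they are isomorphic over $(R\otimes_KO)[1/af]$, and we glue them.

Finally, $f$ is nonzero on every fiber of $U_O\to\Spec O$, because one of its coefficients is a unit. So the complement of $\Spec (R\otimes_KO)[1/f]$ in $C_O$ is the support of a relative effective Cartier divisor $D$.
\end{proof}

The next lemma is a version over valuation rings of the purity theorem of Colliot-Th\'el\`ene and Sansuc for regular surfaces \cite[\S6]{CTS}. More general results are due to Guo and Liu \cite{GL}. We include the short proof.

\begin{lem}\label{purity}
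Let $D'\subset C'_O$ be a relative effective Cartier divisor, let $a\in O$ be nonzero, and let $W'$ be the complement of $D'\cap\{a=0\}$. Restriction from $C'_O$ to $W'$ is an equivalence of categories of $\G'$-torsors.
\end{lem}

\begin{proof}
Let $\Spec A\subset C'_O$ be an affine open subset on which $D'$ has an equation $f$. The ring $A/f$ is flat over $O$, so $a$ is a nonzerodivisor on it. Hence $A[1/f]\cap A[1/a]=A$. It follows that a section over $W'$ of an affine $C'_O$-scheme extends uniquely to $C'_O$. Applied to schemes of isomorphisms, this gives full faithfulness. It also shows that the existence of an extension is a local question.

Locally there is a closed embedding $\G'\subset\GL_n$, and $\GL_n/\G'$ is affine because $\G'$ is reductive. So reductions of structure group extend, and it suffices to extend a vector bundle from $W'\cap\Spec A$ to $\Spec A$. Extend its dual to a finitely presented $A$-module, and let $M$ be the dual of that module. Then $M$ extends the vector bundle, and $M$ is the kernel of a map $A^r\to A^s$.

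A finitely generated $A$-module that is flat over $O$ is finitely presented \cite[Tag 053E]{Sta}. This applies to the image $I$ of $A^r\to A^s$. So $M$ is finitely generated, and it applies to $M$ as well. Since $I$ is flat over $O$, the map $M\to A^r$ stays injective on every fiber over $\Spec O$. The fibers are smooth curves, so $M$ is flat on each of them. By the fiberwise criterion for flatness, $M$ is locally free.
\end{proof}

\begin{prop}\label{extend}
Every $\G$-torsor over $C_L$ extends to a $\G$-torsor over $C_O$.
\end{prop}

\begin{proof}
Let $P$ be the torsor. Extend it by Lemma \ref{spread}, pull it back along $\pi$, and push it out along $\pi^*\G\to\G'$. By Lemma \ref{purity}, the result extends to a $\Gamma$-equivariant $\G'$-torsor $P'$ over $C'_O$. Put
\[
X=(R_{C'_O/C_O}P')^{\Gamma}.
\]
This scheme is smooth and affine over $C_O$. The group $\widetilde\G$ acts on it, and $X\times\widetilde\G\to X\times X$ is an isomorphism. There is a natural $\G$-equivariant map $P\to X_L$.

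We claim that $X\to C_O$ is surjective, so that $X$ is a $\widetilde\G$-torsor. Let $(c,s)$ be a geometric point of $C_O$, let $c'$ be a point of $C'$ above $c$, and let $I\subset\Gamma$ be the stabilizer of $c'$. The points of $X$ above $(c,s)$ are the $I$-equivariant sections of $P'$ over the artinian component of $\pi^{-1}(c)$ at $c'$. Such sections lift along square-zero thickenings, because $P'$ is smooth and $H^1(I,-)$ vanishes on $\mathbb Q$-vector spaces. So we have to show that $I$ has a fixed point in the fiber $P'_{c',s}$.

This is clear if $I=1$. Otherwise $c'\in C'(\overline K)$. Put $H=\G'_{c'}$ and let $s$ vary in $\Spec(O\otimes_K\overline K)$. After an \'etale local trivialization, the $I$-equivariant $H$-torsor $P'_{c'}$ is given by a morphism to the $\overline K$-scheme of cocycles $Z^1(I,H)$. A geometric fiber has a fixed point exactly when its cocycle lies in the $H$-orbit of the trivial cocycle. Every $H$-orbit in $Z^1(I,H)$ is open, since $H^1(I,\Lie H)=0$ for every twisted action of $I$. Hence every orbit is also closed, and the set of $s$ for which there is a fixed point is closed. It contains $\Spec(L\otimes_K\overline K)$, because $P$ maps to $X_L$. This subset is dense, which proves the claim.

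It remains to reduce the structure group to $\G$. Let $\Sigma$ be the finite set where $\G$ and $\widetilde\G$ differ. For $v\in\Sigma$, the quotient $X_v/\G_v$ is finite \'etale over the normal ring $K_v\otimes_KO$. The map $P\to X_L$ gives a section of it over $K_v\otimes_KL$, and this section extends over $K_v\otimes_KO$. Its preimage is open and closed in $X_v$. For each $v\in\Sigma$, remove the rest of $X_v$ from $X$. What remains is a $\G$-torsor over $C_O$ that extends $P$.
\end{proof}

\subsection{Compactness}
We now use that $K$ is locally compact.

\begin{thm}\label{compact}
Let $Y$ be an affine $K$-scheme of finite type, $\mathscr E$ a $\G$-torsor over $C\times Y$, and $(y_i)_{i\in\mathbb N}$ a sequence in $Y(K)$. After passing to a subsequence, there exist a $K$-scheme $T$ of finite type, a $\G$-torsor $\cQ$ over $C\times T$, and a convergent sequence $(t_i)$ in $T(K)$ such that $\cQ_{t_i}\simeq\mathscr E_{y_i}$ for all $i$.
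\end{thm}

\begin{proof}
Fix a nonprincipal ultrafilter $\mathfrak u$ on $\mathbb N$ and let $L=K^{\mathbb N}/\mathfrak u$. The classes of bounded sequences form a valuation ring $O$ of $L$ that contains $K$. By local compactness, the limit along $\mathfrak u$ is a $K$-algebra homomorphism $O\to K$. For each $n\ge1$, every element of $K^*$ is the product of an $n$-th power and an element of a fixed compact subset of $K^*$. Hence the value group $L^*/O^*$ is divisible.

The sequence $(y_i)$ defines a point $y^*\in Y(L)$. By Proposition \ref{extend}, the torsor $\mathscr E_{y^*}$ extends to $C_O$. The extension descends to a torsor $\cQ$ over $C\times T$, where $T$ is the spectrum of a finitely generated $K$-subalgebra of $O$. Let $t^*\in T(O)$ be the tautological point and let $t\in T(K)$ be its image under $O\to K$.

For an affine $K$-scheme of finite type, the set of $L$-points is the ultrapower of the set of $K$-points. So $t^*$ is represented by a sequence $t_i\in T(K)$, and $t_i$ tends to $t$ along $\mathfrak u$. The scheme of isomorphisms between $\mathscr E$ and $\cQ$ is affine and of finite type over $Y\times T$, and it has an $L$-point above $(y^*,t^*)$. Hence the set of indices $i$ with $\mathscr E_{y_i}\simeq\cQ_{t_i}$ belongs to $\mathfrak u$. Within this set, choose a subsequence along which $t_i$ converges to $t$.
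\end{proof}

\section{The main theorem}\label{proofs}

We prove the two parts of Theorem \ref{main} as Theorems \ref{finite} and \ref{infinite}.

\begin{thm}\label{finite}
Under Assumption \ref{as}, there are only finitely many isomorphism classes of indefinite $\G$-torsors over $U$. If $G$ is indefinite, then $\Cl(U,\G)$ is finite.
\end{thm}

\begin{proof}
The field $F_w\simeq K_w((z))$ has characteristic $0$ and has only finitely many extensions of each degree. By the theorem of Borel and Serre \cite[III, \S4]{Ser}, the set $H^1(F_w,G)$ is finite. So it suffices to show that the fiber of
\[
H^1(U,\G)\longrightarrow\prod_{w\in S}H^1(F_w,G)
\]
through an indefinite torsor $P_0$ is finite. Twisting by $P_0$ reduces this to the following statement: if $G$ is indefinite, then the kernel of this map is finite. The kernel contains $\Cl(U,\G)$, so this also gives the second assertion.

Extend $\G$ to a parahoric model over $C$. By patching, each torsor in the kernel is the restriction of an admissible torsor over $C$. Suppose the kernel is infinite. By Corollary \ref{bounded}, there is a sequence $y_i\in Y(K)$ such that the torsors $\mathscr E_{y_i}$ are admissible and pairwise nonisomorphic over $U$. By Theorem \ref{compact}, we may assume that $\mathscr E_{y_i}\simeq\cQ_{t_i}$, where $t_i$ converges to some $t\in T(K)$. By Corollary \ref{open}(1), $\cQ_t$ is admissible. By Corollary \ref{open}(2), $\mathscr E_{y_i}|_U\simeq\cQ_t|_U$ for all large $i$. This is a contradiction.
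\end{proof}

\begin{thm}\label{infinite}
Under Assumption \ref{as}, suppose that $G$ is absolutely almost simple and anisotropic over $F_w$ for all $w\in S$, and that $C$ has genus $g\ge2$. Then $\Cl(U,\G)$ is uncountable.
\end{thm}

\begin{proof}
Extend $\G$ to a parahoric model over $C$. For $w\in S$, the building of $G$ over $F_w$ is a single point, so $\G(O_w)$ has finite index in $G(F_w)$. Hence $\Cl(C,\G)\to\Cl(U,\G)$ has finite fibers, and it suffices to show that $\Cl(C,\G)$ is uncountable.

Let $v$ be as in Lemma \ref{place}. Apply Proposition \ref{deform} to the trivial torsor, with $\{v\}$ in place of $S$. We get a family $\cP$ whose fibers at all $c\in K^m$ lie in $\Cl(C,\G)$. It defines a smooth morphism $\Omega\to\Bun_\G$ on a Zariski open neighborhood $\Omega$ of $0$ in $\A^m$.

The Killing form gives an injection $\Lie\G\to(\Lie\G)^\vee$ of vector bundles over $C$, so $\deg\Lie\G\le0$. The component of $\Bun_\G$ containing the trivial torsor therefore has dimension
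\[
d=(g-1)\dim G-\deg\Lie\G>0 .
\]
The fibers of $\Omega\to\Bun_\G$ have dimension $m-d<m$. So the points $c\in\Omega(K)$ for which $\cP_c$ is isomorphic to a given torsor lie in a proper closed subvariety. By Baire's theorem, countably many such subvarieties cannot cover $\Omega(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattices}]
For (1) and (2), fix one lattice $\Lambda$ of the given kind. A lattice with the same rank and determinant is a twist of $\Lambda$ by a torsor under the semisimple group scheme $\SO(\Lambda)$, respectively $\SU(\Lambda)$. If that lattice is isotropic over some $F_w$, $w\in S$, then the torsor is indefinite. This includes quadratic lattices of rank $4$, since the special orthogonal group of an isotropic quaternary form is quasi-split. Now Theorem \ref{finite} applies. In case (1) the determinant lies in $H^1(U,\mu_2)$, which is finite.

For (3), let $G=\PGL_1(A)$. It is indefinite by hypothesis. Fix a maximal $R$-order $\Lambda$, and let $N_v\subset G(F_v)$ be the stabilizer of $\Lambda\otimes_RO_v$. Maximal orders are locally conjugate \cite[17.3]{Rei}. So their conjugacy classes correspond to $\prod_{v\in U}N_v\backslash G(\Ad_U)/G(F)$. Each $N_v$ is the stabilizer of a vertex of the building. Hence there is a parahoric model $\G$, equal to $\PGL_1(\Lambda)$ where $\Lambda$ is Azumaya, such that $\G(O_v)\subset N_v$ for all $v\in U$. The double coset space is then a quotient of the finite set $\Cl(U,\G)$.
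\end{proof}

\section{Application: Condition (T)}\label{app}

We use two elementary remarks. First, if a model of $G$ has finite class number over some affine open set $U$, then $G$ satisfies (T). Indeed, choose representatives of the double cosets and remove the finitely many points at which one of them is not integral. Second, $H^1(U,M)$ is finite for every finite \'etale commutative group scheme $M$ over $U$. This follows from the Hochschild--Serre spectral sequence and the finiteness of the Galois cohomology of $K$ with finite coefficients.

\begin{lem}\label{Tss}
Every semisimple group over $F$ satisfies Condition {\rm(T)}.
\end{lem}

\begin{proof}
Choose $U$ such that the group extends to a semisimple group scheme over $U$, and such that $S$ contains a point as in Lemma \ref{place}. The group is then indefinite, so its class number is finite by Theorem \ref{finite}.
\end{proof}

We end with Theorem \ref{T}, whose notation we keep.

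\begin{thm}\label{T2}
A connected reductive $F$-group $G$ with radical $Z$ satisfies Condition {\rm(T)} if and only if $\bigl(X_*(Z)\otimes H^1(C_0,\cO_{C_0})\bigr)^{\Delta}=0$.
\end{thm}

\begin{proof}
Let $J=\Pic^0_{C_0/K}$. This is an abelian variety over $K$ with Lie algebra $H^1(C_0,\cO_{C_0})$. The group $\Pic^0(C_0)$ embeds in $J(K)$ and contains $eJ(K)$ for some $e\ge1$. Let $N=\sum_{\delta\in\Delta}\delta$ act on the abelian variety $X_*(Z)\otimes J$. In characteristic $0$, an endomorphism of an abelian variety vanishes if and only if its differential does. So the condition in the theorem says that $N=0$.

Throughout, $U$ is so small that $G$ extends to a reductive group scheme $\G$ over $U$ and the preimage $U_0\subset C_0$ is \'etale over $U$. We also write $Z$ for the radical of $\G$.

Suppose $N=0$. By Lemma \ref{Tss}, we may assume that the adjoint group of $\G$ has class number one over $U$. Then every torsor in $\Cl(U,\G)$ has trivial adjoint torsor, so it comes from a torsor under the center of $\G$. The center is an extension of a finite \'etale group scheme by $Z$. By the two remarks above, it suffices to show that $H^1(U,Z)$ is finite.

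The kernel of the restriction map
\[
H^1(U,Z)\longrightarrow\bigl(X_*(Z)\otimes\Pic U_0\bigr)^\Delta
\]
is killed by $|\Delta|$. Let $x$ lie in the target, and let $r$ be the degree of a point of $C_0\setminus U_0$. Then $rx$ comes from $X_*(Z)\otimes\Pic^0(C_0)$, so $r|\Delta|x=N(rx)=0$. Thus $H^1(U,Z)$ is killed by $n=r|\Delta|^2$. It is therefore a quotient of $H^1(U,Z[n])$, which is finite.

Suppose $N\ne0$. Let $T$ be the quotient of $G$ by its derived group and let $\iota:Z\to T$ be the natural isogeny. Consider the homomorphism
\[
\phi:G(\Ad_U)\longrightarrow T(\Ad_U)\subset X_*(T)\otimes\Ad_{U_0}^*\longrightarrow X_*(T)\otimes\Pic U_0 .
\]
It is trivial on $G(F)$ and on $\prod_{v\in U}\G(O_v)$, so it factors through $\Cl(U,\G)$. Evaluating $\phi$ on norms of elements of $Z(\Ad_{U_0})$ shows that its image contains the image of
\[
\iota_*N\bigl(X_*(Z)\otimes\Pic^0(C_0)\bigr).
\]
This last group is uncountable, because $\iota_*N$ is a nonzero homomorphism of abelian varieties over a local field. The kernel of $\Pic C_0\to\Pic U_0$ is finitely generated. Hence $\Cl(U,\G)$ is uncountable for all sufficiently small $U$, and (T) fails.
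\end{proof}

\end{document}
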